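\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cl}{\operatorname{cl}}

\title[Exceptional curves on Halphen surfaces]{Intersection numbers of exceptional curves on Halphen surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the largest intersection number of two $(-1)$-curves on a Halphen surface of index $m\ge 2$ with extremal jacobian fibration is $\lceil m(3m-2)/2\rceil$. This answers a question of Dolgachev, Laface, Persson and Urz\'ua. We also find the maximum on each individual surface up to an error linear in $m$, and its exact value on the surfaces of Hesse type with smooth half-fiber.
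\end{abstract}

\maketitle

\section{Introduction}

Two of the $27$ lines on a cubic surface meet at most once, and two of the $240$ exceptional curves on a del Pezzo surface of degree $1$ meet at most three times. After one more blow-up the number of $(-1)$-curves is usually infinite, and their intersection numbers are unbounded. Finiteness survives on the Halphen surfaces whose jacobian fibration is \emph{extremal}, that is, has finite Mordell--Weil group. For such a surface $S$ we put
\[
\mu(S)=\max\{E\cdot E' : E,E' \text{ are $(-1)$-curves on } S\}.
\]
In their study of the Chilean configuration of conics, Dolgachev, Laface, Persson and Urz\'ua ask how large this number can be \cite[end of \S 6]{DLPU}. For index $1$ the $(-1)$-curves are the torsion sections, so the interest lies in the surfaces with a multiple fiber. We answer the question for each index.

\begin{theorem}\label{main}
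Let $S$ be a Halphen surface of index $m\ge 2$ with extremal jacobian fibration. Then
\[
\mu(S)\le \Big\lceil \frac{m(3m-2)}{2}\Big\rceil .
\]
Equality holds whenever $S$ has non-multiple fibers of types $I_4,I_4,I_2,I_2$, and such surfaces exist for every $m$.
\end{theorem}

The first values are $4,11,20,33,48$. In particular, no bound is independent of the index. For the surfaces which led to the question we obtain the following.

\begin{theorem}\label{hesse}
Let $S$ be a Halphen surface of index $m\ge 2$ with four non-multiple fibers of type $I_3$. Then
\[
\mu(S)=\begin{cases}
(4m^2-3m)/3 & \text{if } m\equiv 0 \pmod 3,\\
(4m^2-2m+1)/3 & \text{if } m\equiv 1 \pmod 3,\\
(4m^2-m-2)/3 & \text{if } m\equiv 2 \pmod 3.
\end{cases}
\]
\end{theorem}

For the Chilean surfaces this gives $4$, and not $3$ as stated in \cite[\S 6]{DLPU}. An explicit pair of curves is given in Remark \ref{chile}.

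The exceptional curves of Halphen surfaces were described by Harbourne and Miranda \cite{HM}. Laface and Testa \cite{LT} identified them with the lattice points of a polytope and counted them for $m=2$. They also excluded certain lattices by using that a finite subgroup of an elliptic curve has two generators. We rely on both ideas. What we add is the metric study of this set of lattice points. The polytope is a product of alcoves, so the leading term of $\mu(S)$ comes from the covering radii of root lattices. The linear term appears because the extreme pairs of vertices are not represented by curves. The harder problems recalled in \cite[\S 8]{DLPU}, on log Chern slopes and Harbourne constants, are not settled here.

The ground field is algebraically closed, and its characteristic does not divide $6m$.

In Section 2 we translate the problem into one about lattices. Section 3 treats all extremal fibrations at once and reduces Theorem \ref{main} to a single root lattice. That lattice is the subject of Section 4. Finally, in Section 5 we prove Theorem \ref{hesse}.

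\section{Halphen surfaces and their exceptional curves}

We refer to \cite[Chapter 4]{CDL} and \cite[\S 2]{DLPU} for the following facts. A Halphen surface $S$ of index $m\ge 2$ is a rational surface with a relatively minimal elliptic fibration whose only multiple fiber is $mF_0$. The class $f$ of the \emph{half-fiber} $F_0$ is $-K_S$. The fibers have the same Kodaira types as those of the jacobian fibration. Conversely, a jacobian rational elliptic surface, together with a point of order $m$ on a smooth fiber, determines a Halphen surface of index $m$ with that jacobian and with smooth half-fiber.

Let $L=f^\perp/\bbZ f$, with the form $|v|^2=-v\cdot v$. This is the even unimodular lattice $E_8$. Let $R_{ij}$ be the components of the $i$-th reducible fiber, and let $Z_i=\sum_j n_{ij}R_{ij}$ be the primitive effective divisor of square zero supported on it. Then $Z_i\sim \ell_i f$, where the \emph{level} $\ell_i$ is $1$ if $Z_i=F_0$ and is $m$ otherwise.

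The curves $R_{ij}$ with $i$ fixed span in $L$ the root lattice $\Lambda_i=(\bigoplus_j\bbZ R_{ij})/\bbZ Z_i$. From now on the jacobian fibration is extremal, which means that $\Lambda=\bigoplus_i\Lambda_i$ has rank $8$. Thus
\[
\Lambda\subset L\subset \Lambda^*,\qquad [L:\Lambda]=[\Lambda^*:L]=\sqrt{\det\Lambda}.
\]

\begin{definition}
A \emph{profile} is a collection $x=(x_{ij})$ of non-negative integers with $\sum_j n_{ij}x_{ij}=\ell_i$ for every $i$. It is \emph{concentrated} on the $i$-th fiber if only one of the $x_{ij}$ is non-zero. A $(-1)$-curve $E$ has the profile $x(E)=(E\cdot R_{ij})$, and we call such a profile \emph{realized}.
\end{definition}

The difference of two profiles is an integral linear form on $\Lambda$, hence a vector in $\Lambda^*$. Part (b) of the next proposition is contained in \cite[Theorem 1]{LT}. We include the short proof.

\begin{proposition}\label{dictionary}
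Let $E$ be a $(-1)$-curve on $S$.
\begin{enumerate}
\item[(a)] For any $(-1)$-curve $E'$ we have $E\cdot E'=\frac12|x(E)-x(E')|^2-1$.
\item[(b)] A profile $y$ is realized if and only if $y-x(E)\in L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Up to sign, $x(E)-x(E')$ is the image of $E-E'$ in $L$, and $(E-E')^2=-2-2E\cdot E'$. This gives (a) and one implication of (b).

If $y-x(E)\in L$, there is a class $D\in E+f^\perp$ with $D\cdot R_{ij}=y_{ij}$. Since $D\cdot f=1$, the number $D^2$ is odd, and after adding a multiple of $f$ we have $D^2=-1$. By Riemann--Roch and the nefness of $f$, the class $D$ is effective. Write $D\sim\Gamma+V$, where $\Gamma$ is irreducible with $\Gamma\cdot f=1$, and $V$ is effective and supported in fibers. Then
\[
-1=D^2=\Gamma^2+\Gamma\cdot V+D\cdot V.
\]
Here $\Gamma^2\ge -1$ by adjunction, and the other two terms are non-negative. Hence $\Gamma$ is a $(-1)$-curve and $\Gamma\cdot V=V^2=0$. The equality $V^2=0$ makes $V$ proportional to $f$, and then $\Gamma\cdot V=0$ gives $V=0$.
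\end{proof}

So the realized profiles are those lying in one coset of $L$. Not every coset can occur.

\begin{lemma}\label{obstruction}
Assume that $F_0$ is smooth and that $L/\Lambda$ surjects onto $(\bbZ/p\bbZ)^2$ for a prime $p$. Then no realized profile has all its entries divisible by $p$.
\end{lemma}

\begin{proof}
Let $N\subset f^\perp$ be the subgroup generated by the $(-2)$-curves. When $F_0$ is smooth and the fibration is extremal, $N$ is the kernel of the restriction $\Pic(S)\to\Pic(F_0)$; see \cite[Theorem IV.5]{HM} or \cite[Proposition 2.5]{DLPU}. Thus $G=f^\perp/N$ is a finite subgroup of an elliptic curve, and it has two generators.

Suppose that $p$ divides every $E\cdot R_{ij}$. Intersection with $E$ defines a homomorphism $G\to\bbZ/p\bbZ$ sending $f$ to $1$. Since $G/\langle f\rangle=L/\Lambda$, the group $G$ surjects onto $(\bbZ/p\bbZ)^3$, a contradiction.
\end{proof}

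We shall need explicit formulas for a fiber of type $I_n$. Number its components cyclically by $j\in\bbZ/n\bbZ$. Then $A_{n-1}^*$ consists of the integer vectors $\delta=(\delta_j)$ with sum zero. The \emph{class}
\[
\cl(\delta)=\sum_j j\delta_j\in\bbZ/n\bbZ
\]
identifies $A_{n-1}^*/A_{n-1}$ with $\bbZ/n\bbZ$, and
\begin{equation}\label{parity}
|\delta|^2\equiv \frac{c(n-c)}{n}\pmod{2\bbZ}\qquad\text{if } \cl(\delta)=c,\quad 0\le c<n .
\end{equation}
Diagonalizing the circulant intersection matrix of the fiber, we get
\begin{equation}\label{norm}
|\delta|^2=\frac1n\sum_{\zeta^n=1,\ \zeta\ne 1}\frac{|\sum_j\delta_j\zeta^j|^2}{|1-\zeta|^2},
\end{equation}
where $\zeta$ runs over complex roots of unity. Rotating the cycle by one step preserves the norm and the class of $\delta$. It changes a profile of level $m$ by a vector of class $m$.

\begin{lemma}\label{rotation}
Assume that every reducible fiber is non-multiple and of type $I_n$ with $n$ prime to $m$. If $x,x'$ are profiles with $x-x'\in L$, then $\mu(S)\ge\frac12|x-x'|^2-1$.
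\end{lemma}

\begin{proof}
By rotating the fibers independently, we can change $x$ by any prescribed element of $\Lambda^*/\Lambda$. So some rotation of $x$ is realized. Apply the same rotation to $x'$. The difference keeps its norm and its image in $\Lambda^*/\Lambda$, and Proposition \ref{dictionary} applies.
\end{proof}

\section{The thirteen root lattices}

Let $\rho(M)$ denote the square of the covering radius of a root lattice $M$. By \cite[Chapter 4]{CS},
\begin{gather*}
\rho(A_{n-1})=\frac{\lfloor n^2/4\rfloor}{n},\qquad \rho(D_n)=\frac n4\quad(n\ge4),\\
\rho(E_6)=\frac43,\qquad \rho(E_7)=\frac32,\qquad \rho(E_8)=1 .
\end{gather*}

\begin{lemma}\label{alcove}
The simplex $\Delta_i=\{(y_j): y_j\in\bbR_{\ge 0},\ \sum_j n_{ij}y_j=1\}$ has diameter $\sqrt{\rho(\Lambda_i)}$.
\end{lemma}

\begin{proof}
Take as origin the vertex given by a component with $n_{ij}=1$. Then $\Delta_i$ is the fundamental alcove of the affine Weyl group $W$ of $\Lambda_i$. If a wall separates a point from $\Delta_i$, then reflecting the point in that wall does not increase its distance to any point of $\Delta_i$. Hence $|y-y'|\le|y-wy'|$ for all $y,y'\in\Delta_i$ and $w\in W$. Letting $w$ run over the translations by $\Lambda_i$, we find $|y-y'|^2\le\rho(\Lambda_i)$.

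Conversely, $W$ moves a point at maximal distance from $\Lambda_i$ to a point $y\in\Delta_i$, and then $|y|^2\ge\rho(\Lambda_i)$.
\end{proof}

It follows that any two profiles satisfy
\begin{equation}\label{crude}
|x-x'|^2\le\sum_i\ell_i^2\,\rho(\Lambda_i).
\end{equation}
The lattice $E_8$ has fifteen types of root sublattices of rank $8$; see \cite{OS}. The types $D_4+4A_1$ and $8A_1$ do not occur, because the Euler numbers of the fibers add up to $12$. The remaining thirteen are the types in the classification of Miranda and Persson \cite{MP}. Here are the values of $\rho(\Lambda)=\sum_i\rho(\Lambda_i)$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|c|}
\hline
\Lambda & \rho(\Lambda)\\ \hline
E_8 & 1\\
E_7+A_1,\quad E_6+A_2,\quad D_8,\quad 2D_4 & 2\\
A_8 & 20/9\\
D_5+A_3 & 9/4\\
2A_4 & 12/5\\
A_7+A_1,\quad D_6+2A_1 & 5/2\\
A_5+A_2+A_1,\quad 4A_2 & 8/3\\
2A_3+2A_1 & 3\\ \hline
\end{array}
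\]

\begin{theorem}\label{asymptotic}
Let $c(S)$ be the sum of the numbers $\rho(\Lambda_i)$ over the non-multiple reducible fibers of $S$. Then
\[
\mu(S)=\tfrac12\,c(S)\,m^2+O(m),
\]
with an absolute implied constant.
\end{theorem}

\begin{proof}
The upper bound follows from \eqref{crude} and Proposition \ref{dictionary}.

For the lower bound, choose $m_0$ such that $m_0\Delta_i$ contains a ball of radius $\sqrt{\rho(\Lambda_i)}$ for each of the finitely many possible $\Lambda_i$. We may assume $m\ge m_0$. Then $m\Delta_i$ contains a translate of $m_0\Delta_i$ at each of its vertices. So every translate of the lattice $\Lambda_i$ has a point in $m\Delta_i$ at bounded distance from any given vertex.

Fix a $(-1)$-curve $E$. On each non-multiple reducible fiber choose two vertices of $m\Delta_i$ at maximal distance, and near them two points congruent to $x(E)$ modulo $\Lambda_i$. If $F_0$ is reducible, keep the entries of $x(E)$ on it. We obtain two realized profiles whose squared distance is $c(S)m^2+O(m)$.
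\end{proof}

\begin{proposition}\label{reduction}
The inequality of Theorem \ref{main} holds for every $S$ which does not have non-multiple fibers of types $I_4,I_4,I_2,I_2$.
\end{proposition}

\begin{proof}
If $\Lambda\neq 2A_3+2A_1$, the right side of \eqref{crude} is at most $8m^2/3$. If $\Lambda=2A_3+2A_1$, the Euler numbers force the singular fibers to be $I_4,I_4,I_2,I_2$, so by hypothesis one of them is multiple. The right side of \eqref{crude} is then $(5m^2+1)/2$ or $2m^2+1$, which is again at most $8m^2/3$. In all cases
\[
\mu(S)\le\frac{4m^2}{3}-1=\frac{m(3m-2)}{2}+\frac12-\frac{(m-3)^2}{6}.
\]
Since $\mu(S)$ is an integer, the assertion follows.
\end{proof}

\section{The surfaces with the largest intersection numbers}

In this section $S$ has non-multiple fibers of types $I_4,I_4,I_2,I_2$, taken in this order. There are no other singular fibers, so $F_0$ is smooth. Such surfaces exist for every $m$, since the jacobian fibration
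\[
y^2=x(x-1)(x-t^2)
\]
has these singular fibers.

We write $\Lambda^*/\Lambda=(\bbZ/4\bbZ)^2\oplus(\bbZ/2\bbZ)^2$, with standard generators $g_1,\dots,g_4$. By \eqref{parity}, the classes $\pm1$ and $2$ on a fiber $I_4$ contribute $3/4$ and $1$ to the norm modulo $2$. The class $1$ on a fiber $I_2$ contributes $1/2$.

The subgroup $L/\Lambda$ has order $8$ and exponent at most $4$, so it is not cyclic. Its elements have even norm. Only four elements of $\Lambda^*/\Lambda$ have even norm and are killed by $2$, namely
\begin{equation}\label{code}
0,\qquad 2g_1+2g_2,\qquad 2g_1+g_3+g_4,\qquad 2g_2+g_3+g_4 .
\end{equation}
Hence all four belong to $L/\Lambda$. Also, Lemma \ref{obstruction} applies with $p=2$.

Let $x,x'$ be two profiles, and let $\delta$ be the part of $x-x'$ on one fiber. We define the \emph{deficit} of this fiber as $\varepsilon=m^2-|\delta|^2$ for type $I_4$, and as $\varepsilon=m^2/2-|\delta|^2$ for type $I_2$. It is non-negative by Lemma \ref{alcove}.

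\begin{lemma}\label{deficit}
On each of the four fibers one of the following holds.
\begin{enumerate}
\item[(a)] $\varepsilon\in\{0,\,2m-4\}$, and $x$ is concentrated on this fiber.
\item[(b)] $\varepsilon\in\{m-\frac12,\ m-\frac34\}$.
\item[(c)] $\varepsilon>2m-4$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a fiber $I_2$ we have $\delta=(a,-a)$ and $|\delta|^2=a^2/2$. The cases $|a|=m$, $|a|=m-1$ and $|a|\le m-2$ give (a), (b) and (c) respectively.

On a fiber $I_4$ put
\[
u=\delta_0-\delta_2,\qquad v=\delta_1-\delta_3,\qquad w=\delta_0+\delta_2=-\delta_1-\delta_3 .
\]
These three integers have the same parity, and \eqref{norm} reads
\begin{equation}\label{A3}
|\delta|^2=\tfrac14(u^2+v^2+w^2).
\end{equation}
Since $\sum_j|\delta_j|\le 2m$, we have $\max(|u|,|w|)+\max(|v|,|w|)\le 2m$. After a rotation we may assume $|u|\ge|v|$. Put $h=\max(|v|,|w|)$. Then $h\le m$ and $|u|\le 2m-h$.

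Suppose $h=0$. Then $u$ is even. If $|u|=2m$, then $\delta=\pm(m,0,-m,0)$ and we are in case (a). Otherwise $\varepsilon\ge 2m-1$.

Suppose $h=1$. Then $|v|=|w|=1$ and $u$ is odd. If $|u|=2m-1$, then $\varepsilon=m-\frac34$. Otherwise $\varepsilon\ge 3m-\frac{11}{4}$.

Suppose $2\le h\le m$. By concavity in $h$,
\[
\varepsilon\ \ge\ mh-\tfrac34h^2\ \ge\ \min\big(2m-3,\ \tfrac14m^2\big),
\]
and $\frac14m^2=2m-4+\frac14(m-4)^2$. So (c) holds unless $m=h=4$ and $|u|=|v|=|w|=4$. In that case $\varepsilon=2m-4$, and the non-zero entries of $\delta$ are $4$ and $-4$. Thus $x$ is concentrated, and (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{reduction} it remains to compute $\mu(S)$ for the surfaces of this section. For realized profiles $x,x'$ let
\[
e=3m^2-|x-x'|^2
\]
be the sum of the four deficits. Since $L$ is even, $e$ is an integer of the same parity as $m$. By Proposition \ref{dictionary}, we must show that the least value of $e$ is $2m-3$ for odd $m$ and $2m-2$ for even $m$.

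Assume that $e\le 2m-4$. Then no fiber is in case (c) of Lemma \ref{deficit}. Two fibers in case (b) would give $e\ge 2m-\frac32$, and exactly one would make $e$ non-integral. So all four fibers are in case (a). It follows that $e$ is even, hence so is $m$. Moreover, every entry of $x$ is $0$ or $m$. This contradicts Lemma \ref{obstruction}. Therefore $e\ge 2m-3$, and $e\ge 2m-2$ when $m$ is even.

Now let $m$ be odd, and consider the profiles
\begin{align*}
x&=(m-2,2,0,0;\ m,0,0,0;\ m,0;\ m,0),\\
x'&=(0,0,m,0;\ 0,0,m,0;\ 0,m;\ 0,m).
\end{align*}
Their difference has class $2g_2+g_3+g_4$, so it lies in $L$ by \eqref{code}. By \eqref{A3} the first fiber has deficit $2m-3$, and the others have deficit $0$. Lemma \ref{rotation} shows that $e=2m-3$ is attained.

Finally let $m$ be even. Let $x^0$ be the profile concentrated on the component $0$ of each fiber. Consider the following eight profiles:
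\begin{itemize}
\item $x^0$ itself;
\item the profile obtained from $x^0$ by putting $(m-2,2,0,0)$ on the first fiber;
\item the six profiles obtained from $x^0$ by moving one unit to an adjacent component in one fiber.
\end{itemize}
Their differences with $x^0$ have classes $0,\ 2g_1,\ \pm g_1,\ \pm g_2,\ g_3,\ g_4$. The only non-zero class of even norm supported on at most two fibers is $2g_1+2g_2$, and it is not a difference of two classes in this list. So the eight profiles are distinct modulo $L$. Since $[\Lambda^*:L]=8$, one of them is realized. Call it $x$. By Lemma \ref{obstruction} it is one of the last six.

Let $x'$ be obtained from $x$ by a half-turn of every fiber. Since $m$ is even, $x-x'\in\Lambda$, so $x'$ is realized too. The three fibers on which $x$ is concentrated have deficit $0$. On the remaining fiber we have $(|u|,|v|,w)=(2m-2,2,0)$ if it is of type $I_4$, and $a=m-2$ if it is of type $I_2$. In both cases the deficit is $2m-2$.
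\end{proof}

\section{Surfaces of Hesse type}

Now let $S$ have four non-multiple fibers of type $I_3$. Again $F_0$ is smooth. The group $\mathcal C=L/\Lambda$ is a subgroup of order $9$ of $\Lambda^*/\Lambda=(\bbZ/3\bbZ)^4$. By \eqref{parity} a non-zero coordinate contributes $2/3$ to the norm modulo $2$. So each non-zero element of $\mathcal C$ has exactly three non-zero coordinates, that is, $\mathcal C$ is the tetracode. We use two consequences. The projection of $\mathcal C$ to any two coordinates is bijective. The eight vectors with one non-zero coordinate represent the eight non-zero cosets of $\mathcal C$.

Up to sign and order, the difference of two profiles on one fiber is
\[
\delta=(r,-a,a-r),\qquad 0\le 2a\le r\le m .
\]
By \eqref{norm} we have $|\delta|^2=\frac23q$, where $q=r^2-a(r-a)$. So, with one number $q_i$ for each fiber,
\begin{equation}\label{sumq}
E\cdot E'=\tfrac13(q_1+q_2+q_3+q_4)-1,\qquad q_i\le m^2 .
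\end{equation}
The class of $\delta$ is zero exactly when $a\equiv -r\pmod 3$. For $n\ge 2$, the largest value of $q$ on vectors of class zero with $r\le n$ is therefore
\[
Q(n)=\begin{cases}
n^2 & \text{if } n\equiv 0\pmod 3,\\
n^2-2n+4 & \text{if } n\equiv 1\pmod 3,\\
n^2-n+1 & \text{if } n\equiv 2\pmod 3.
\end{cases}
\]
Indeed, these are the values at $r=n$ with the least admissible $a$, and they exceed $(n-1)^2$.

\begin{proof}[Proof of Theorem \ref{hesse}]
Suppose first that $3$ does not divide $m$. Every element of $\mathcal C$ has a zero coordinate, so $\sum q_i\le 3m^2+Q(m)$.

To attain this bound, let $x$ be $(m,0,0)$ on all fibers. On the first fiber let $x'$ be $(0,a,m-a)$, where $a\in\{1,2\}$ and $a\equiv-m\pmod 3$. On each other fiber let $x'$ be $(0,m,0)$ or $(0,0,m)$. These two choices give the two non-zero classes, so we can arrange that $x-x'\in L$. Lemma \ref{rotation} and \eqref{sumq} give
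\[
\mu(S)=m^2+\tfrac13Q(m)-1,
\]
which is the asserted value.

Suppose now that $3$ divides $m$. Define the class of a profile as the class of its difference with the profile equal to $(m,0,0)$ on all fibers. It vanishes on each fiber where the profile is concentrated. By Lemma \ref{obstruction} with $p=3$, the classes of the realized profiles lie in a non-zero coset of $\mathcal C$. Let $x,x'$ be realized. There are two cases.

If $x-x'$ has non-zero class, then $(r,a)\ne(m,0)$ on three fibers. On each of these $q\le m^2-m+1$.

If $x-x'$ has class zero, then $x$ and $x'$ have the same non-zero class on some fiber. Neither is concentrated there, so $r\le m-1$ and $q\le Q(m-1)=m^2-3m+3$.

In both cases $\sum q_i\le 4m^2-3m+3$. It remains to attain this bound.

Each non-zero coset of $\mathcal C$ contains a vector with one non-zero coordinate. After renumbering, the profile
\[
x=(m-1,1,0;\ m,0,0;\ m,0,0;\ m,0,0)
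\]
is therefore realized. Choose $c\in\mathcal C$ with $c_1=1$, and order the last three fibers so that $c_4=0$. Let $x'$ be $(0,0,m)$ on the first and fourth fibers. On the second and third let it be $(0,m-1,1)$ or $(0,1,m-1)$, chosen so that $x-x'$ has class $c$. Then $x'$ is realized, with $q_1=q_2=q_3=m^2-m+1$ and $q_4=m^2$. By \eqref{sumq}, $\mu(S)=(4m^2-3m)/3$.
\end{proof}

\begin{remark}\label{chile}
For $m=2$ the maximum can be seen in the plane model of \cite[\S 5]{DLPU}. Among the $144$ exceptional curves there are cubics with a double point at one base point which pass simply through six others. There are also nine quartics, each with a triple point at one base point and passing simply through the other eight. Take such a cubic, and the quartic whose triple point is one of the two base points off the cubic. Their proper transforms have intersection number $12-2-6=4$. So the Chilean surfaces attain the bound of Theorem \ref{main}. For $m\ge3$ the values in Theorem \ref{hesse} are strictly smaller than that bound.
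\end{remark}

\end{document}
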